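\documentclass[11pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\hookrightarrow}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Summing inclusion maps and interpolation between $\ell_1$ and $\ell_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Defant, Masty{\l}o and Michels extended the Bennett--Carl theorem by showing that $\id:E\Id\ell_2$ is $(E,1)$-summing whenever $E$ is a $2$-concave symmetric Banach sequence space. We determine all Banach sequence spaces with this property: the maximal ones are exactly the interpolation spaces between $\ell_1$ and $\ell_2$. More generally, we compute the $(G,1)$-summing norm of $\id:E\Id\ell_2$, up to absolute constants, for arbitrary $E$ and $G$. We also prove a stronger statement which involves no space $E$: every unconditionally summable sequence $(x_n)$ in $\ell_2$ admits one choice of signs for which the $K$-functional of $\sum\varepsilon_nx_n$ dominates that of $(\norm{x_n}_2)$. Its version for functions proves the endpoint continuous Bennett--Carl theorem conjectured by Astashkin, Le\'snik and Wojciechowski. Finally, we treat general symmetric spaces in the range and obtain optimal results for Lorentz sequence spaces.
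\end{abstract}

\section{Introduction}

By a theorem of Bennett \cite{Ben} and Carl \cite{Car}, which grew out of inequalities of Littlewood and Orlicz, the inclusion $\ell_u\Id\ell_2$ is $(u,1)$-summing for $1\le u\le2$. Maligranda and Masty{\l}o \cite{MM} proved an analogue for Orlicz spaces. Both results are contained in the theorem of Defant, Masty{\l}o and Michels \cite[Theorem~4.1]{DMM}: if $E$ is symmetric and $2$-concave, then $\id:E\Id\ell_2$ is $(E,1)$-summing. They showed by an example that $2$-concavity cannot simply be omitted, which leaves the problem of finding the exact condition.

Astashkin, Le\'snik and Wojciechowski \cite{ALW} recently studied the corresponding problem for function spaces. Their Theorem~1.3 states that for $f_1,\dots,f_n\in L_1[0,1]$ and each fixed $\tau$ there are signs, depending on $\tau$, such that
\begin{equation}\label{sub}
\int_0^\tau\Big(\sum_i\norm{f_i}_1r_i\Big)^*(s)\,ds\le C\int_0^\tau\Big(\sum_i\varepsilon_if_i\Big)^*(s)\,ds,
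\end{equation}
where the $r_i$ are the Rademacher functions. Such an estimate is enough for norms defined by a supremum over $\tau$, so it implicitly covers spaces like $E=\ell_{u,\infty}$, $1<u<2$. For normalized $f_i$, the search for signs which serve many $\tau$ at once goes back to Montgomery-Smith and Semenov (see the account in \cite{Gri}). Grigoriev \cite[Theorem~3]{Gri} found such signs for $\tau=2^{-k}$, $k\le\log n$.

Our main result is that a maximal Banach sequence space $E\subset\ell_2$ has an $(E,1)$-summing inclusion into $\ell_2$ \emph{if and only if} it is an interpolation space with respect to $(\ell_1,\ell_2)$. This is a special case of the formula
\[
\pi_{G,1}(\id:E\Id\ell_2)\asymp\sup_T\norm{T:E\to G},
\]
where $T$ runs through the finite matrices which are contractions on both $\ell_1$ and $\ell_2$ (Theorem~\ref{main}). The formula holds with absolute constants for all Banach sequence spaces $E$ and $G$. No concavity, symmetry or maximality is assumed.

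We then go further in two directions. First, the signs can be chosen independently of the space (Theorem~\ref{signs}). In particular \eqref{sub} holds with one choice of signs for all $\tau$. As an application we show that the inclusion $X_p\Id L_p$, $1<p<2$, is $(p,1)$-summing, where $X_p$ is the Lorentz function space in which the Rademacher functions span $\ell_p$. This was conjectured in \cite{ALW}, where $(q,1)$-summability is proved for $q>p$. Second, for an interpolation space $E$ we describe completely which decreasing rearrangements the terms of a weakly summable family in $E$ can have (Theorem~\ref{range}). This gives a criterion for $\id:E\Id F$ to be $(G,1)$-summing for every maximal symmetric range $F$.

\section{Preliminaries}

All spaces are real. A Banach sequence space is a Banach space $E$ of sequences which is an ideal, has a monotone norm, and satisfies $\norm{e_n}_E=1$ for all $n$. We call it maximal if its unit ball is closed under coordinatewise convergence, and symmetric if the norm of $x$ depends only on the decreasing rearrangement $x^*$. As in \cite{DMM}, $E^\times$ denotes the K\"othe dual, $M(E,F)$ the space of multipliers, $E_n$ the span of $e_1,\dots,e_n$, and $\lambda_E(n)=\norm{e_1+\dots+e_n}_E$. We write $P_n$ for the coordinate projection onto $E_n$, and $E^0$ for the closure of $\bigcup E_n$. Products and powers of sequences are taken coordinatewise. The symbols $\prec$ and $\asymp$ stand for one-sided and two-sided inequalities up to constants.

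For vectors $x_1,\dots,x_n$ in a Banach space $X$ put
\[
w_X(x_i):=\max_{\varepsilon_i=\pm1}\Big\|\sum_i\varepsilon_ix_i\Big\|_X=\sup_{\norm{x'}\le1}\sum_i|\ip{x'}{x_i}|.
\]
An operator $U:X\to Y$ is $(G,1)$-summing if $\norm{(\norm{Ux_i})_i}_G\le Cw_X(x_i)$ for all finite families, and $\pi_{G,1}(U)$ is the least such $C$. By the Cauchy criterion, $(\norm{Ux_n})$ then belongs to $G$ for every unconditionally summable $(x_n)$. Replacing $w_X$ by the weak $\ell_p$-norm gives the $(G,p)$-summing operators. We use Grothendieck's theorem in the form $\pi_{\ell_1,1}(V)\le K_G\norm V$ for all $V:\ell_1\to\ell_2$, where $K_G<1.783$ is the real Grothendieck constant (see \cite{DJT}).

Let $\A$ be the set of matrices with finitely many nonzero entries which are contractions on $\ell_1$ and on $\ell_2$. Define
\[
\gamma(E,G):=\sup_{T\in\A}\norm{T:E\to G},\qquad\gamma(E):=\gamma(E,E).
\]
Clearly $\gamma(E)=\gamma(E^0)$. Every interpolation space $E$ with respect to $(\ell_1,\ell_2)$ satisfies $\gamma(E)<\infty$ \cite[2.4.2]{BL}. The converse holds if $E\subset\ell_2$ is maximal, since $P_nTP_nx\to Tx$ in $\ell_2$ for every operator $T$ on the couple. It also holds if $E=E^0\subset\ell_2$, since for finitely supported $x$ this convergence takes place in $\ell_1$. Descriptions of these interpolation spaces by majorization can be found in \cite{CN,CSZ}.

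We write $K(t,x)$ for the $K$-functional of the couple $(\ell_1,\ell_2)$. By duality,
\begin{equation}\label{Kdual}
K(t,x)=\max\{\ip\beta x:\norm\beta_\infty\le1,\ \norm\beta_2\le t\}.
\end{equation}
Thus $K(t,\cdot)$ is a lattice norm, and $K(t,x)\le t\norm x_2$ with equality for $t\le1$.

For a function $g$ on $[0,1]$ let $g^{**}(\tau)=\tau^{-1}\int_0^\tau g^*$. We need Khintchine's inequalities
\[
\norm x_2\le\sqrt2\,\Big\|\sum x_mr_m\Big\|_1,\qquad\Big\|\sum x_mr_m\Big\|_q\le\sqrt q\,\norm x_2\quad(q\ge1),
\]
the first with Szarek's constant \cite{Sza}. The first one implies that
\begin{equation}\label{square}
\Big\|\Big(\sum_ix_i^2\Big)^{1/2}\Big\|_X\le\sqrt2\,w_X(x_i)
\end{equation}
in every Banach lattice $X$ of sequences or functions. The second one, the trivial bound by $\norm x_1$, and H\"older's inequality give
\begin{equation}\label{rad}
\Big(\sum x_mr_m\Big)^{**}(e^{-t^2})\le e\,\Big\|\sum x_mr_m\Big\|_{t^2}\le e\,K(t,x),\qquad t\ge1.
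\end{equation}

\section{$(G,1)$-summing identity maps}

\begin{theo}\label{main}
For all Banach sequence spaces $E\subset\ell_2$ and $G$,
\begin{equation}\label{formula}
\tfrac12\,\gamma(E,G)\le\pi_{G,1}(\id:E\Id\ell_2)\le K_G\,\gamma(E,G).
\end{equation}
In particular, $\id:E\Id\ell_2$ is $(E,1)$-summing if and only if $E^0$ is an interpolation space with respect to $(\ell_1,\ell_2)$. If $E$ is maximal, this holds if and only if $E$ itself is such a space.
\end{theo}

Each of the two inequalities rests on one lemma. A nonnegative matrix is called doubly substochastic if all its row and column sums are at most $1$.

\begin{lemma}\label{stoch}
Let $(q_{mk})$ be a finite doubly substochastic matrix, $b\ge0$, and $\sigma_m:=(\sum_kq_{mk}b_k^2)^{1/2}$. Then there is $T\in\A$ with $T^tb=\sigma$. Consequently,
\[
\norm\sigma_{E^\times}\le\gamma(E,G)\norm b_{G^\times}.
\]
If the matrix is doubly stochastic, then also $T\sigma=b$.
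\end{lemma}

\begin{proof}
Put $T_{km}=q_{mk}b_k/\sigma_m$ if $\sigma_m>0$, and $T_{km}=0$ otherwise. The Cauchy--Schwarz inequality gives $\sum_kT_{km}\le1$ and $|(T^ty)_m|^2\le\sum_kq_{mk}y_k^2$. Hence $T\in\A$. Both identities follow from the definition, because $\sigma_m=0$ forces $q_{mk}b_k=0$ for all $k$.
\end{proof}

The second lemma is a packing statement. For $b=e_1+\dots+e_k$ it is close to Montgomery-Smith's description of $K(\sqrt k,\cdot)$ by partitions \cite{Mon}.

\begin{lemma}\label{pack}
Let $T\in\A$, $b\in\R^n$ and $y=T^tb$. Then the support of $y$ can be split into disjoint, possibly empty, sets $A_1,\dots,A_n$ such that $\norm{y\one_{A_i}}_2\le2|b_i|$ for all $i$.
\end{lemma}

\begin{proof}
The matrix $T^t$ is a contraction on $\ell_2$ and on $\ell_\infty$. Splitting $b$ at height $\tau>0$ therefore gives
\begin{equation}\label{trunc}
\sum_m(|y_m|-\tau)_+^2\le\sum_i(|b_i|-\tau)_+^2\le\sum_i(b_i^2-\tau^2)_+.
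\end{equation}
Start with empty sets and run through the support of $y$ in order of decreasing $|y_m|$. Put each index into any set for which the required bound remains true.

Suppose that this is impossible for an index with $|y_m|=h>0$. The current loads $L_i=\norm{y\one_{A_i}}_2^2$ then satisfy $L_i\ge(4b_i^2-h^2)_+$. All entries placed so far have modulus at least $h$. So \eqref{trunc} with $\tau=h/2$ yields
\[
\frac14\Big(\sum_iL_i+h^2\Big)\le\frac14\sum_i(4b_i^2-h^2)_+\le\frac14\sum_iL_i,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For the upper estimate it suffices, by truncation, to consider $x_1,\dots,x_n\in\R^N$ with $N\ge n$. Let $0\le b\in\R^n$ with $\norm b_{G^\times}\le1$. Apply the Gram--Schmidt procedure to the $x_i$ in order of decreasing $b_i$, inserting an arbitrary new orthonormal vector at each linear dependence. This gives orthonormal vectors $u_1,\dots,u_n\in\R^N$ with
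\[
x_i\in\operatorname{span}\{u_k:b_k\ge b_i\}.
\]
Hence the operator $Bx:=(b_k\ip{u_k}x)_{k\le n}$ satisfies $\norm{Bx_i}_2\ge b_i\norm{x_i}_2$. Put
\[
\sigma_m:=\norm{Be_m}_2=\Big(\sum_ku_k(m)^2b_k^2\Big)^{1/2}.
\]
The matrix $(u_k(m)^2)$ is doubly substochastic, so $\norm\sigma_{E^\times}\le\gamma(E,G)$ by Lemma~\ref{stoch}. Moreover $Bx=V(\sigma x)$ for a contraction $V:\ell_1^N\to\ell_2^n$. By Grothendieck's theorem,
\[
\sum_ib_i\norm{x_i}_2\le\sum_i\norm{V(\sigma x_i)}_2\le K_G\,w_{\ell_1}(\sigma x_i)\le K_G\,\gamma(E,G)\,w_E(x_i).
\]
Now take the supremum over $b$.

For the lower estimate let $T\in\A$, $x\in E$, and $b\in\R^n$ with $\norm b_{G^\times}\le1$. With the sets from Lemma~\ref{pack} put $x_i=x\one_{A_i}$. Then $w_E(x_i)\le\norm x_E$, and
\[
\ip{Tx}b=\ip x{T^tb}\le2\sum_i|b_i|\,\norm{x_i}_2\le2\,\pi_{G,1}(\id:E\Id\ell_2)\,\norm x_E.
\]
Since $Tx$ is finitely supported, this proves \eqref{formula}. The remaining assertions follow from the remarks on $\gamma(E)$ in Section~2.
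\end{proof}

The proof shows that $(G,1)$-summability of $\id:E\Id\ell_2$ can always be tested on disjointly supported vectors. The theorem applies, for example, to all Lorentz spaces $\ell_{u,q}$ with $1<u<2$ and $1\le q\le\infty$. These are $2$-concave only for $q\le2$.

For exact interpolation spaces we obtain $\pi_{E,1}(\id:E\Id\ell_2)\le K_G$. The vectors $e_1\pm e_2$ in $\ell_1$ show that $K_G$ cannot be replaced by a number below $\sqrt2$. We have not determined the best constant.

For interpolation spaces the other summing exponents follow at once.

\begin{cor}\label{allp}
Let $\gamma(E)<\infty$, let $1\le p\le2$, and let $G$ be maximal. Then $\id:E\Id\ell_2$ is $(G,p)$-summing if and only if $M(\ell_{p'},E)\Id G$.
\end{cor}

\begin{proof}
If $x_1,\dots,x_n$ have weak $\ell_p$-norm at most $1$ in $E$, then $w_E(\alpha_ix_i)\le\norm\alpha_{p'}$. Theorem~\ref{main} thus gives $\norm{(\norm{x_i}_2)}_{M(\ell_{p'},E)}\le K_G\gamma(E)$. Conversely, the weak $\ell_p$-norm of a finite family $(\alpha_ie_i)$ in $E$ equals $\norm\alpha_{M(\ell_{p'},E)}$.
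\end{proof}

\section{One choice of signs for all spaces}

In Theorem~\ref{main} the signs at which $w_E(x_i)$ is attained depend on $E$. We now remove this dependence. It is convenient to work with functions. For $g\in L_p[0,1]$ put
\[
H_p(\tau,g):=\Big(\frac1\tau\int_0^\tau g^*(s)^p\,ds\Big)^{1/p},\qquad0<\tau\le1.
\]
This is a non-increasing function of $\tau$, and $H_p(1,g)=\norm g_p$.

\begin{theo}\label{signs}
Let $1\le p<\infty$ and $f_1,\dots,f_n\in L_p[0,1]$. Write $f(\omega)=(f_i(\omega))_{i\le n}$ and $S_\varepsilon=\sum_i\varepsilon_if_i$. There is $\varepsilon\in\{-1,1\}^n$ such that $\norm{S_\varepsilon}_p\ge\frac18w_{L_p}(f_i)$ and
\begin{equation}\label{allt}
\Big(\int_0^1K(t,f(\omega))^p\,d\omega\Big)^{1/p}\le2^{14}\,H_p(e^{-t^2},S_\varepsilon)\qquad\text{for all }t>0.
\end{equation}
\end{theo}

The signs will be random. For each relevant scale $t$ we choose a random point and bias the signs so that $S_\varepsilon$ is large at that point. The bias has Euclidean norm at most $t$. By the following standard change of measure estimate, $S_\varepsilon$ must then be large on a set which is not too small. For $\mu\in[-1,1]^n$ let $Q_\mu$ be the law of $n$ independent signs with means $\mu_i$.

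\begin{lemma}\label{chi}
If $\mu,\mu'\in[-\frac12,\frac12]^n$, then $\int(dQ_\mu/dQ_{\mu'})^2\,dQ_{\mu'}\le\exp(2\norm{\mu-\mu'}_2^2)$.
\end{lemma}

\begin{proof}
The integral equals $\prod_i\big(1+(\mu_i-\mu_i')^2/(1-\mu_i'^2)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{signs}]
Normalize so that $w_{L_p}(f_i)=1$, and choose $\varepsilon^0$ with $\norm{S_{\varepsilon^0}}_p=1$. By convexity and \eqref{square},
\begin{equation}\label{normal}
\norm{\ip\theta f}_p\le\norm\theta_\infty\quad(\theta\in\R^n),\qquad\big\|\,\norm{f(\cdot)}_2\big\|_p\le2.
\end{equation}

\emph{Step 1: the scales.} Let $\varphi(t)$ be the left side of \eqref{allt}. This function is continuous, bounded and non-decreasing, $\varphi(t)/t$ is non-increasing, and $\varphi(t)\le2t$. Put $\Lambda_l=2^7\,8^l$ for $l\ge0$. If $\varphi<\Lambda_1$ everywhere, then $\varepsilon^0$ has the required properties. Otherwise let $m\ge1$ be the largest index for which $\Lambda_m$ is a value of $\varphi$. Choose $t_0,\dots,t_m$ with $\varphi(t_l)=\Lambda_l$. Then
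\[
t_l\ge8t_{l-1},\qquad t_l\ge\Lambda_l/2.
\]
For $1\le l\le m$ define
\[
N_l:=K(t_l,f)-4K(t_{l-1},f),\qquad g_l:=N_l\one_{\{N_l\ge\Lambda_l/4\}}.
\]
From $K(t_l,f)\le g_l+\Lambda_l/4+4K(t_{l-1},f)$ we get $\norm{g_l}_p\ge\Lambda_l/4$. Let $\kappa_l$ be the probability measure with density $g_l^p/\norm{g_l}_p^p$. By H\"older's inequality,
\begin{equation}\label{tilt}
\int\frac{|h|}{g_l}\,d\kappa_l\le\frac{4\norm h_p}{\Lambda_l},\qquad h\in L_p.
\end{equation}

\emph{Step 2: the random signs.} Let $\eta,\omega_1,\dots,\omega_m$ be independent, where $\eta$ is a symmetric sign and $\omega_l$ has law $\kappa_l$. Let $\beta^l$ be the maximizer of least Euclidean norm in \eqref{Kdual} for $K(t_l,f(\omega_l))$. Put $\nu^{m+1}=0$, and define recursively, for $l=m,m-1,\dots,1$,
\[
\nu^l:=(1-|\beta^l|)\,\nu^{l+1}\pm\beta^l\in[-1,1]^n.
\]
The two candidates differ by $2\beta^l$. So we can choose the sign (taking $+$ if both are possible) such that
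\[
|\ip{\nu^l-\nu^{l+1}}{f(\omega_l)}|\ge K(t_l,f(\omega_l)).
\]
The vector $\nu^l$ depends only on $\omega_l,\dots,\omega_m$. Since $\norm{\nu^k-\nu^{k+1}}_2\le2t_k$, we have
\[
\norm{\nu^1-\nu^l}_2\le4t_{l-1},\qquad\norm{\nu^1-\nu^l}_\infty\le2\qquad(1\le l\le m+1).
\]
For $l\le m$ this and \eqref{Kdual} give $|\ip{\nu^1-\nu^l}{f(\omega_l)}|\le4K(t_{l-1},f(\omega_l))$. Now put
\[
\mu^l:=\tfrac14(\eta\varepsilon^0+\nu^l)\in[-\tfrac12,\tfrac12]^n.
\]
For $1\le l\le m$ the vector $\mu^{l+1}$ is independent of $\omega_l$, and almost surely
\begin{equation}\label{signal}
\norm{\mu^1-\mu^{l+1}}_2\le t_l,\qquad|\ip{\mu^1-\mu^{l+1}}{f(\omega_l)}|\ge\tfrac14g_l(\omega_l).
\end{equation}
Conditionally on $\eta,\omega_1,\dots,\omega_m$, let $\varepsilon$ have law $Q_{\mu^1}$. Denote the joint law by $\Pb$.

\emph{Step 3: three probability estimates.} Choose $\psi\in L_{p'}$ of norm one with $\int\psi S_{\varepsilon^0}=1$. The random variable $Z=\eta\int\psi S_\varepsilon$ is at most $1$. Its mean is $1/4$, because $\nu^1$ is independent of $\eta$. Therefore
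\begin{equation}\label{p0}
\Pb\big(\norm{S_\varepsilon}_p\ge\tfrac18\big)\ge\Pb\big(Z\ge\tfrac18\big)\ge\tfrac17.
\end{equation}

Fix $1\le l\le m$ and consider the sets
\[
D_l(\varepsilon):=\{\omega:g_l(\omega)>0,\ |S_\varepsilon(\omega)|\ge g_l(\omega)/8\}.
\]
We have $S_\varepsilon(\omega_l)=\ip{\mu^1-\mu^{l+1}}{f(\omega_l)}+U_l$, where
\[
U_l=\ip{\varepsilon-\mu^1}{f(\omega_l)}+\ip{\mu^{l+1}}{f(\omega_l)}.
\]
Given $\eta,\omega_1,\dots,\omega_m$, the first summand of $U_l$ has mean modulus at most $\norm{f(\omega_l)}_2$. For the second summand we condition on $\mu^{l+1}$ and use its independence of $\omega_l$. Then \eqref{normal} and \eqref{tilt} give
\[
\Ex\frac{|U_l|}{g_l(\omega_l)}\le\frac4{\Lambda_l}\Big(2+\frac12\Big)=\frac{10}{\Lambda_l}.
\]
By \eqref{signal} and Markov's inequality,
\begin{equation}\label{p1}
\Pb\big(\omega_l\notin D_l(\varepsilon)\big)\le80/\Lambda_l.
\end{equation}

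Next put $\delta_l=e^{-4t_l^2}$, and let $C_l$ be the event that $\omega_l\in D_l(\varepsilon)$ and $\kappa_l(D_l(\varepsilon))<\delta_l$. Define $\Pb'$ like $\Pb$, except that $\varepsilon$ has conditional law $Q_{\mu^{l+1}}$. Under $\Pb'$ the variables $\varepsilon$ and $\omega_l$ are independent, so $\Pb'(C_l)\le\delta_l$. By the Cauchy--Schwarz inequality, Lemma~\ref{chi} and \eqref{signal},
\begin{equation}\label{p2}
\Pb(C_l)\le\big(e^{2t_l^2}\delta_l\big)^{1/2}=e^{-t_l^2}\le2/\Lambda_l.
\end{equation}

\emph{Step 4: conclusion.} We have $\sum_{l\ge1}82/\Lambda_l<1/7$. So by \eqref{p0}--\eqref{p2} there is an $\varepsilon$ with
\[
\norm{S_\varepsilon}_p\ge\tfrac18,\qquad\kappa_l(D_l(\varepsilon))\ge\delta_l\quad(1\le l\le m).
\]
On $D_l(\varepsilon)$ we have $|S_\varepsilon|\ge\Lambda_l/32$, and moreover
\[
\int_{D_l(\varepsilon)}|S_\varepsilon|^p\,d\omega\ge8^{-p}\norm{g_l}_p^p\,\delta_l\ge(\Lambda_l/32)^p\,\delta_l.
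\]
Use the first bound if the Lebesgue measure of $D_l(\varepsilon)$ is at least $\delta_l$, and the second one otherwise. In both cases $H_p(\delta_l,S_\varepsilon)\ge\Lambda_l/32$.

Let $t>0$, and note that $\varphi(t)\le2\varphi(t/2)$. If $t/2<t_1$, then $\varphi(t)\le2\Lambda_1\le2^{14}\norm{S_\varepsilon}_p$, which implies \eqref{allt}. Otherwise let $l\le m$ be the largest index with $t_l\le t/2$. Then $e^{-t^2}\le\delta_l$, and
\[
\varphi(t)\le2\Lambda_{l+1}=16\Lambda_l\le2^9H_p(e^{-t^2},S_\varepsilon).\qedhere
\]
\end{proof}

Here is the announced strengthening of the upper estimate in Theorem~\ref{main}, at the price of a larger constant.

\begin{cor}\label{seq}
For every unconditionally summable sequence $(x_n)$ in $\ell_2$ there are signs $\varepsilon_n$ such that
\[
K\big(t,(\norm{x_n}_2)_n\big)\le2^{16}\,K\Big(t,\sum_n\varepsilon_nx_n\Big)\qquad\text{for all }t>0.
\]
\end{cor}

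\begin{proof}
For a finite family apply Theorem~\ref{signs} with $p=1$ to $f_i=\sum_mx_i(m)r_m$. Recall that $\norm{x_i}_2\le\sqrt2\norm{f_i}_1$ and that $K(t,\cdot)$ is a lattice norm. For $t\ge1$ we get from \eqref{rad}
\[
K\big(t,(\norm{x_i}_2)\big)\le\sqrt2\int_0^1K(t,f(\omega))\,d\omega\le\sqrt2\,e\,2^{14}K\Big(t,\sum_i\varepsilon_ix_i\Big).
\]
The case $t<1$ follows from $K(t,\cdot)=tK(1,\cdot)$.

For an infinite sequence choose such signs for each initial segment, and pass to a subsequence along which they converge coordinatewise. By unconditional summability the corresponding sums converge in $\ell_2$ to the sum with the limiting signs. The inequality passes to the limit.
\end{proof}

Since $(\ell_1,\ell_2)$ is a Calder\'on couple \cite{Spa}, there is thus an operator, bounded on $\ell_1$ and on $\ell_2$, which maps the single vector $\sum\varepsilon_nx_n$ to $(\norm{x_n}_2)$.

\section{Applications to approximation numbers and eigenvalues}

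Theorems~5.1 and~6.1 of \cite{DMM} now extend to interpolation spaces. For other extensions of the formula in (a) see Hinrichs \cite{Hin}.

\begin{cor}
Let $E$ be a maximal symmetric interpolation space with respect to $(\ell_1,\ell_2)$.
\begin{enumerate}[(a)]
\item For $1\le k\le n$ and $d=n-k+1$, the approximation numbers satisfy
\[
\frac1{K_G\gamma(E)}\,\frac{\lambda_E(d)}{\sqrt d}\le a_k(\id:\ell_2^n\Id E_n)\le\gamma(E)\,\frac{\lambda_E(d)}{\sqrt d}.
\]
\item If $E\ne\ell_2$, then every operator $U$ on $\ell_2$ with range in $E$ is compact. Its singular numbers and the moduli of its eigenvalues belong to $M(\ell_2,E)$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) For a unit vector $x\in\ell_2^d$, the $d\times d$ matrix all of whose columns equal $x/\sqrt d$ lies in $\A$. It maps $e_1+\dots+e_d$ to $\sqrt d\,x$. Hence $\norm{P_d:\ell_2^n\to E_n}\le\gamma(E)\lambda_E(d)/\sqrt d$, which gives the upper bound. If $R$ has rank less than $k$, its kernel contains orthonormal vectors $x_1,\dots,x_d$. Then $w_E(x_i)\le\sqrt d\,\norm{\id-R}$, and Theorem~\ref{main} gives the lower bound.

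(b) By the closed graph theorem and Corollary~\ref{allp}, $(\norm{Ux_i}_2)\in M(\ell_2,E)$ for every orthonormal sequence $(x_i)$. Since $M(\ell_2,E)\subset c_0$ \cite[(2.2)]{DMM}, the operator $U$ is compact. Now take singular vectors for the $x_i$, and apply Weyl's inequality \cite[1.b.10]{Koe} to the complexification of $U$.
\end{proof}

By (a) with $k=1$, an interpolation space with $\lambda_E(n)\asymp\sqrt n$ equals $\ell_2$. Hence $\id:\ell_{2,q}\Id\ell_2$ is not $(\ell_{2,q},1)$-summing for $1\le q<2$.

\section{Applications to function spaces}

\begin{theo}\label{Lone}
For $f_1,\dots,f_n\in L_1[0,1]$ there is one choice of signs for which \eqref{sub} holds for all $0<\tau\le1$, with $C=2^{16}$.

Consequently, let $X$ be a rearrangement invariant Banach function space on $[0,1]$ with the Fatou property. Then $\id:X\Id L_1$ is $(G,1)$-summing if and only if $\norm a_G\prec\norm{\sum a_ir_i}_X$ for all finitely supported $a$.
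\end{theo}

\begin{proof}
Let $a_i=\norm{f_i}_1$, and take the signs from Theorem~\ref{signs} with $p=1$. We have $K(t,a)\le\int K(t,f(\omega))\,d\omega$. So for $\tau\le1/e$ the claim follows from \eqref{rad} and \eqref{allt}. For $\tau>1/e$, \eqref{square} gives
\[
\Big(\sum a_ir_i\Big)^{**}(\tau)\le e\norm a_2\le e\int_0^1\norm{f(\omega)}_2\,d\omega\le16e\norm{S_\varepsilon}_1\le16e\,S_\varepsilon^{**}(\tau).
\]
The norm of $X$ is monotone under submajorization, which proves the sufficiency in the second statement. For the necessity take $f_i=a_ir_i$.
\end{proof}

If $\norm{f_i}_1=1$ for all $i$, then $K(t,a)=t\sqrt n$ for $t\le\sqrt n$. Thus one choice of signs gives $S_\varepsilon^{**}(2^{-k})\succ\sqrt{nk}$ in the whole range $1\le k\le n$, in place of the range $k\le\log n$ of \cite[Theorem~3]{Gri}.

For $1<p<2$ the space $X_p$ of \cite{ALW} is given by the norm
\[
\norm g_{X_p}=\Big((p-1)\int_0^1\frac{g^*(s)^p}{\log^p(e/s)}\,\frac{ds}s\Big)^{1/p}.
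\]
The following is the first of the two conjectures in \cite[Section~3]{ALW}.

\begin{theo}
For $1<p<2$ the inclusion $X_p\Id L_p$ is $(p,1)$-summing.
\end{theo}

\begin{proof}
By \eqref{Kdual}, $kx_k^*\le K(\sqrt k,x)$ for all $x\in\ell_2$. Given $f_1,\dots,f_n\in X_p$, take the signs from Theorem~\ref{signs}. Then
\begin{align*}
\sum_i\norm{f_i}_p^p&\le\sum_{k\ge1}k^{-p}\int_0^1K(\sqrt k,f(\omega))^p\,d\omega\\
&\le2^{14p}\int_0^1S_\varepsilon^*(s)^p\sum_{1\le k\le\log(1/s)}k^{-p}e^k\,ds.
\end{align*}
The inner sum is $\prec s^{-1}\log^{-p}(e/s)$, so the right side is $\prec\norm{S_\varepsilon}_{X_p}^p$.
\end{proof}

The second conjecture there replaces $\ell_p$ and $L_p$ by the spaces obtained from $(\ell_1,\ell_2)$ and $(L_1,L_2)$ with an arbitrary parameter of the $K$-method. In that generality it is false. It would make $L_\infty\Id L_{p,1}$ an $(\ell_{p,1},1)$-summing map, and testing on indicators of disjoint sets would give $\ell_p\subset\ell_{p,1}$.

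\section{Symmetric spaces in the range}

In an interpolation space $E$, Theorem~\ref{main} and \eqref{square} give two lower bounds for $w_E(x_i)$. We show that, as far as the rearrangements $x_i^*$ are concerned, there are no others. For finitely supported $x_1,\dots,x_n$ put
\[
\rho_E(x_i):=\norm{(\norm{x_i}_2)_i}_E+\Big\|\Big(\sum_i(x_i^*)^2\Big)^{1/2}\Big\|_E.
\]

\begin{theo}\label{range}
Let $E$ be symmetric with $\gamma(E)<\infty$. Then
\begin{equation}\label{hull}
\inf\{w_E(y_i):y_i^*=x_i^*\text{ for all }i\}\asymp\rho_E(x_i),
\end{equation}
with constants depending only on $\gamma(E)$.

Consequently, let $F\supset E$ be maximal and symmetric, and let $G$ be any Banach sequence space. Then $\id:E\Id F$ is $(G,1)$-summing if and only if $\norm{(\norm{x_i}_F)}_G\prec\rho_E(x_i)$ for all finite families of finitely supported vectors.
\end{theo}

For the upper estimate we have to choose the signs and the positions of the entries of the $y_i$. The next two lemmas do this. Write $\gamma=\gamma(E)$ and $I_j=\{2^j,\dots,2^{j+1}-1\}$ for $j\ge0$. The dilation $(Dx)_m=x_{\lceil m/2\rceil}$ has norm at most $2$ on $E$. For a non-increasing $x\ge0$ put $\tilde x=\sum_jx_{2^j}\one_{I_j}$, so that $x\le\tilde x\le Dx$.

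The first lemma uses the familiar combination of symmetrization and contraction \cite{LT}. See \cite{APSS} for related estimates of random matrices between $\ell_p$-spaces.

\begin{lemma}\label{random}
For finitely supported $y_1,\dots,y_n$ there are $\xi_i$ with $|\xi_i|=|y_i|$ and
\[
w_E(\xi_i)\le\sup_{\norm b_{E^\times}\le1}\sum_i\norm{by_i}_2+14\gamma\,\Big\|\Big(\sum_iy_i^2\Big)^{1/2}\Big\|_E.
\]
\end{lemma}

\begin{proof}
Obtain the $\xi_i$ by giving all entries of all $y_i$ independent symmetric signs. We have $w_E(\xi_i)=\sup_b\sum_i|\ip b{\xi_i}|$ and $\Ex|\ip b{\xi_i}|\le\norm{by_i}_2$. Let $\theta_i$ be further independent symmetric signs. Symmetrization and the contraction principle \cite[Theorem~4.12]{LT} give
\begin{align*}
\Ex\sup_b\sum_i\big(|\ip b{\xi_i}|-\Ex|\ip b{\xi_i}|\big)&\le2\,\Ex\sup_b\Big|\sum_i\theta_i|\ip b{\xi_i}|\Big|\\
&\le4\,\Ex\sup_b\Big|\sum_i\theta_i\ip b{\xi_i}\Big|=4\,\Ex\Big\|\sum_i\xi_i\Big\|_E.
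\end{align*}

By symmetry we may assume that $\sigma=(\sum y_i^2)^{1/2}$ is non-increasing. Write $\sum\xi_i=\zeta\sigma$, where the $\zeta_m$ are independent with $\Ex\zeta_m^2=1$ and $\Ex\zeta_m^4\le3$. Let $j$ range over the blocks which meet the support of $\sigma$, and put $W^2=\max_j2^{-j}\sum_{m\in I_j}\zeta_m^2$. The $j$-th average has mean $1$ and variance at most $2^{1-j}$. Hence
\[
\Ex W^2\le1+\Big(\sum_{j\ge0}2^{1-j}\Big)^{1/2}=3.
\]
The block diagonal matrix with entries $T_{mk}=2^{-j}\zeta_m$ for $m,k\in I_j$ has norm at most $W$ on $\ell_1$ and on $\ell_2$. It maps $\tilde\sigma$ to $\zeta\tilde\sigma$. Thus $\Ex\norm{\zeta\sigma}_E\le2\sqrt3\,\gamma\norm\sigma_E$, and the lemma follows since $8\sqrt3<14$.
\end{proof}

\begin{lemma}\label{arrange}
For finitely supported $x_1,\dots,x_n$ there are $y_i$ with $y_i^*=x_i^*$ such that
\[
\Big\|\Big(\sum_iy_i^2\Big)^{1/2}\Big\|_E\le3\rho_E(x_i),\qquad\sup_{\norm b_{E^\times}\le1}\sum_i\norm{by_i}_2\le7\gamma\,\rho_E(x_i).
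\]
\end{lemma}

\begin{proof}
We may assume that $x_i=x_i^*$, that $a_i=\norm{x_i}_2$ is non-increasing, and, after adding zero vectors, that $n=2^J-1$. Put $\alpha_j=a_{2^j}$.

For $i\in I_j$ let $y_i=h_i+g_i$. Here $h_i$ consists of the first $2^j$ entries of $x_i$, placed on $I_j$ in an order to be chosen. The remaining entries form $g_i$: we put $g_i(m)=x_i(m-2^j+1)$ for $m\ge2^{j+1}$, and $g_i(m)=0$ otherwise. Note that $g_i\le Dx_i$.

Choose the $h_i$, $i\in I_j$, successively, ordering $h_i^2$ oppositely to the sum of the preceding squares. The oscillation of a sum of two oppositely ordered vectors is at most the larger of their oscillations. Hence on $I_j$ the vector $\sum_{i\in I_j}h_i^2$ has oscillation at most $\alpha_j^2$. Its average is also at most $\alpha_j^2$, so
\begin{equation}\label{balance}
\sum_{i\in I_j}h_i^2\le2\alpha_j^2\one_{I_j}.
\end{equation}
Therefore $(\sum y_i^2)^{1/2}\le\sqrt2\,\tilde a+D(\sum x_i^2)^{1/2}$, which gives the first estimate.

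For the second estimate let $b\ge0$ be finitely supported with $\norm b_{E^\times}\le1$. For $j<J$ put
\[
c_j^2:=\max_{l\ge j}2^{-l}\sum_{m\in I_l}b_m^2,
\]
and let the maximum be attained at $l(j)$. For $i\in I_j$ we have
\[
\norm{bg_i}_2^2\le c_j^2\sum_{l>j}2^lx_i(2^{l-1})^2\le4\alpha_j^2c_j^2.
\]
Together with \eqref{balance} this gives $\sum_{i\in I_j}\norm{by_i}_2^2\le6\cdot2^j\alpha_j^2c_j^2$. Put $c=\sum_{j<J}c_j\one_{I_j}$. By the Cauchy--Schwarz inequality on each block,
\[
\sum_i\norm{by_i}_2\le\sqrt6\,\ip{\tilde a}c\le2\sqrt6\,\norm a_E\norm c_{E^\times}.
\]
Finally $c^2=Qb^2$, where $Q_{im}=2^{-l(j)}$ for $i\in I_j$, $m\in I_{l(j)}$, and $Q_{im}=0$ otherwise. The row sums of $Q$ equal $1$, and its column sums are at most $2$ because $l(j)\ge j$. Lemma~\ref{stoch}, applied to $Q/2$, gives $\norm c_{E^\times}\le\sqrt2\,\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
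The two lemmas give the upper estimate in \eqref{hull}. Conversely, let $y_i^*=x_i^*$. The sum of any $k$ entries of $\sum y_i^2$ is at most the sum of the first $k$ entries of $\sum(x_i^*)^2$, and the total sums agree. By the Hardy--Littlewood--P\'olya theorem, the first vector is the image of the second under a doubly stochastic matrix. So the last part of Lemma~\ref{stoch} yields
\begin{equation}\label{align}
\Big\|\Big(\sum_i(x_i^*)^2\Big)^{1/2}\Big\|_E\le\gamma\,\Big\|\Big(\sum_iy_i^2\Big)^{1/2}\Big\|_E.
\end{equation}
With \eqref{square} and Theorem~\ref{main} we obtain $\rho_E(x_i)\le(K_G+\sqrt2)\gamma\,w_E(y_i)$. The last assertion follows because $\norm{y_i}_F=\norm{x_i}_F$, and because by the maximality of $F$ it suffices to test finitely supported vectors.
\end{proof}

Inclusions $\ell_{u,q}\Id\ell_{v,r}$ are treated in \cite[Corollary~7.2]{DMM} for $q\le r\le2$ and under a relation between the four indices. The criterion gives the optimal result for all $q$ and $r$, and shows that it does not depend on $r$.

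\begin{cor}
Let $1<u<v<2$, $1\le q,r\le\infty$ and $1/s=1/u-1/v+1/2$. For a maximal Banach sequence space $G$, the map $\id:\ell_{u,q}\Id\ell_{v,r}$ is $(G,1)$-summing if and only if $\ell_{s,q}\Id G$.
\end{cor}

\begin{proof}
Let $E=\ell_{u,q}$. For the sufficiency take finitely supported $x_i=x_i^*$, and put
\[
a_i=\norm{x_i}_2,\qquad\sigma=\Big(\sum_ix_i^2\Big)^{1/2},\qquad c_i=\sum_mm^{1/v-1}x_i(m)\succ\norm{x_i}_{v,r}.
\]
Split the last sum at $m=k$. Since $v<2$, the Cauchy--Schwarz inequality shows that the first part is $\prec k^{1/v-1/2}a_i$. By Minkowski's inequality, the second parts form a sequence in $i$ of $\ell_2$-norm at most $\sum_{m>k}m^{1/v-1}\sigma_m$. Consequently,
\[
k^{1/s}c^*_{2k-1}\prec k^{1/u}a_k^*+\sum_{m>k}\Big(\frac km\Big)^{1/u-1/v}\frac{m^{1/u}\sigma_m}m.
\]
As $1/u>1/v$, Hardy's inequality gives $\norm c_{s,q}\prec\norm a_{u,q}+\norm\sigma_{u,q}=\rho_E(x_i)$.

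For the necessity let $c$ be finitely supported, and put $x_i=c^*_{2^j}2^{-j/v}\one_{I_j}$ for $i\in I_j$. Then $\norm{x_i}_{v,r}\succ c_i^*$. Both $(\norm{x_i}_2)_i$ and $(\sum x_i^2)^{1/2}$ are equal to the non-increasing sequence
\[
\sum_jc^*_{2^j}2^{j(1/2-1/v)}\one_{I_j},
\]
whose norm in $\ell_{u,q}$ is $\asymp\norm c_{s,q}$. By \eqref{align}, $\rho_E(x_i)\prec\norm c_{s,q}$. Reordering the family does not change $\rho_E$, so Theorem~\ref{range} gives $\norm c_G\prec\norm c_{s,q}$. The maximality of $G$ completes the proof.
\end{proof}

\begin{thebibliography}{APSS21}
\bibitem[APSS21]{APSS} R.~Adamczak, J.~Prochno, M.~Strzelecka and M.~Strzelecki, \emph{Norms of structured random matrices}, arXiv:2112.14413.
\bibitem[ALW25]{ALW} S.~V.~Astashkin, K.~Le\'snik and M.~Wojciechowski, \emph{Looking for a continuous version of Bennett--Carl theorem}, arXiv:2502.07041.
\bibitem[Ben73]{Ben} G.~Bennett, \emph{Inclusion mappings between $\ell^p$ spaces}, J. Funct. Anal. \textbf{13} (1973), 20--27.
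\bibitem[BL76]{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.
\bibitem[CSZ20]{CSZ} L.~Cadilhac, F.~Sukochev and D.~Zanin, \emph{Lorentz--Shimogaki--Arazy--Cwikel theorem revisited}, arXiv:2009.02145.
\bibitem[Car74]{Car} B.~Carl, \emph{Absolut-$(p,1)$-summierende identische Operatoren von $\ell_u$ in $\ell_v$}, Math. Nachr. \textbf{63} (1974), 353--360.
\bibitem[CN17]{CN} M.~Cwikel and P.~G.~Nilsson, \emph{An alternative characterization of normed interpolation spaces between $\ell^1$ and $\ell^q$}, arXiv:1711.04809.
\bibitem[DMM00]{DMM} A.~Defant, M.~Masty{\l}o and C.~Michels, \emph{Summing inclusion maps between symmetric sequence spaces}, arXiv:math/0006034.
\bibitem[DJT95]{DJT} J.~Diestel, H.~Jarchow and A.~Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.
\bibitem[Gri02]{Gri} P.~Grigoriev, \emph{Random linear combinations of functions from $L_1$}, arXiv:math/0210341.
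\bibitem[Hin02]{Hin} A.~Hinrichs, \emph{Approximation numbers of identity operators between symmetric sequence spaces}, J. Approx. Theory \textbf{118} (2002), 305--315.
\bibitem[K\"on86]{Koe} H.~K\"onig, \emph{Eigenvalue distribution of compact operators}, Birkh\"auser, 1986.
\bibitem[LT91]{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.
\bibitem[MM00]{MM} L.~Maligranda and M.~Masty{\l}o, \emph{Inclusion mappings between Orlicz sequence spaces}, J. Funct. Anal. \textbf{176} (2000), 264--279.
\bibitem[Mon90]{Mon} S.~J.~Montgomery-Smith, \emph{The distribution of Rademacher sums}, Proc. Amer. Math. Soc. \textbf{109} (1990), 517--522.
\bibitem[Spa78]{Spa} G.~Sparr, \emph{Interpolation of weighted $L_p$-spaces}, Studia Math. \textbf{62} (1978), 229--271.
\bibitem[Sza76]{Sza} S.~J.~Szarek, \emph{On the best constants in the Khinchin inequality}, Studia Math. \textbf{58} (1976), 197--208.
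\end{thebibliography}
\end{document}
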